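# Maximum and anti-maximum principles force domination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arora and Glück proved that the individual maximum and anti-maximum principles at a simple eigenvalue force the domain of an operator $A$ into the principal ideal of the eigenvector, provided the domain of some power $A^n$ already lies in that ideal. We show that this proviso is unnecessary. More generally, we characterise the joint validity of the two principles, individual or uniform, at an arbitrary real pole of the resolvent. No assumption is made on smoothing, on the order of the pole, or on the eigenspaces. If one principle is strong, we obtain domination even without a spectral gap. We also characterise each strong principle separately.

## 1. Introduction

### 1.1 Setting

Throughout, $E\ne\{0\}$ is a complex Banach lattice with real part $E_{\mathbb R}$ and positive cone $E_+$. The operator $A$ on $E$ is closed and real, $R(\lambda)=(\lambda-A)^{-1}$, and $\lambda_0\in\mathbb R$. For $u\in E_+$ let
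$$E_u=\{f:|f|\le cu\text{ for some }c\ge0\},\qquad \|f\|_u=\inf\{c\ge 0:|f|\le cu\}.$$
This is a Banach lattice continuously embedded in $E$. The vector $u$ is *quasi-interior* if $E_u$ is dense. We write $g\succeq h$ if $g\ge ch$ for some $c>0$. For standard facts on Banach lattices see [9].

We say that the *individual maximum principle* (MP) holds at $\lambda_0$ if for every $f\in E_+$ there is $\varepsilon>0$ such that $(\lambda_0,\lambda_0+\varepsilon)\subseteq\rho(A)$ and
$$(\lambda-\lambda_0)R(\lambda)f\ge0$$
on this interval. The *individual anti-maximum principle* (AMP) is the same statement for $(\lambda_0-\varepsilon,\lambda_0)$.

A principle is *uniform* if $\varepsilon$ can be chosen independently of $f$. It is *$u$-strong* if, for $f\neq0$, "$\ge0$" can be replaced by "$\succeq u$". The implicit constant may depend on both $f$ and $\lambda$.

For densely defined $A$ and quasi-interior $u$, the *spectral assumption* of [1] is:

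**(S$_u$)** The space $\ker(\lambda_0-A)$ is spanned by a vector $v\succeq u$, and $\ker(\lambda_0-A')$ contains a strictly positive functional $\varphi$.

We then normalise $\varphi(v)=1$.

### 1.2 Known results

The anti-maximum principle is due to Clément and Peletier [4]. Sweers [10] determined the $L^p$-spaces in which it holds for the Dirichlet Laplacian, and Takáč [11] gave an abstract version.

Let $A$ be densely defined, $\lambda_0$ a pole of the resolvent, and $u$ quasi-interior. Daners, Glück and Kennedy [7, Theorem 4.4 and Corollary 3.3] showed that if $\operatorname{dom}A\subseteq E_u$, then each $u$-strong principle is equivalent to (S$_u$). Daners and Glück [6, Theorem 4.1] showed that each $u$-strong principle implies (S$_u$) without this inclusion. The best result I know on the necessity of the inclusion for the individual principles is the following.

**Theorem (Arora–Glück [1, Theorem 1.2]).** *In this situation assume that*
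$$\operatorname{dom}A^n\subseteq E_u\quad\text{for some }n.\tag{Dom}$$
*Then the following are equivalent:*

- *(i) the $u$-strong MP and AMP hold;*
- *(ii) MP, AMP and (S$_u$) hold;*
- *(iii) (S$_u$) holds and $\operatorname{dom}A\subseteq E_u$.*

The uniform principles are characterised by rank-one resolvent estimates in [2]. That paper assumes a spectral condition, (Dom), and the analogue of (Dom) for $A'$. The lecture notes [3] give a recent account of the subject, with necessary conditions in Theorem 6.4.4 and Chapter 9. My comparisons refer to the statements in the articles cited above.

In [1] (arXiv version), the operator $A=P-I$ on $L^2[0,1]$, with $Pf=(\int f)\mathbf 1$ and $u=\mathbf 1$, is offered as evidence that (Dom) cannot be dropped. This example is incorrect. For $-1<\mu<0$ and unbounded $f\ge0$, the function
$$R(\mu)f=\frac{Pf}{\mu}+\frac{f-Pf}{\mu+1}$$
is unbounded above, so AMP fails.

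### 1.3 New results

If $\lambda_0$ is a pole, let $P$ be its spectral projection and let $B$ be the constant term of the Laurent expansion of $R$ at $\lambda_0$ (the reduced resolvent). The main theorem removes both (Dom) and (S$_u$). It does not require a dense domain.

**Theorem A.** *Let $\lambda_0$ be a pole of the resolvent, of any order and any multiplicity. The following are equivalent.*

- *(a) MP and AMP hold at $\lambda_0$.*
- *(b) The pole is simple, $P\ge0$, and for every $f\in E_+$ there is $c>0$ such that $|Bf|\le c\,Pf$.*
- *(c) For every $f\in E_+$ there are $c,\varepsilon>0$ such that*
$$|(\lambda-\lambda_0)R(\lambda)f-Pf|\le c\,|\lambda-\lambda_0|\,Pf\qquad(\lambda\in\mathbb R,\ 0<|\lambda-\lambda_0|<\varepsilon).$$

*The equivalence remains true if both principles in (a) are required to be uniform and the constants in (b) and (c) are required to be independent of $f$.*

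**Corollary B.** *Let $A$ be densely defined, $\lambda_0$ a pole, and $u$ quasi-interior. Do not assume (Dom).*

1. *Conditions (i) and (ii) are equivalent to each other and to*

   *(iii′) (S$_u$) holds and $\operatorname{dom}A\subseteq E_v$.*
2. *Under (S$_u$), the uniform MP and AMP both hold if and only if, for one (equivalently, every) $\nu\in\rho(A)$, there is $c>0$ with*
$$|R(\nu)f|\le c\,\varphi(|f|)\,v\qquad(f\in E).$$

Thus (Dom) in the Arora–Glück theorem can be replaced by $\ker(\lambda_0-A)\subseteq E_u$. This condition is automatic for the usual choice $u=v$, and it is trivially necessary for (iii). It cannot be omitted: the Neumann Laplacian on $L^2(0,1)$ with $u(x)=x$ satisfies (iii′) but not (iii).

In the next result, $\lambda_0$ need not be isolated in the spectrum.

**Theorem C.** *Let $v$ be quasi-interior with $Av=\lambda_0v$. If MP and AMP hold at $\lambda_0$ and at least one of them is $v$-strong, then $\operatorname{dom}A\subseteq E_v$.*

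Finally, a single strong principle is equivalent to a one-sided form of domination.

**Theorem D.** *Let $A$ be densely defined, $\lambda_0$ a pole, and $v$ a quasi-interior eigenvector for $\lambda_0$ such that (S$_v$) holds. The following are equivalent.*

- *(a) The $v$-strong MP holds.*
- *(b) There is $\varepsilon>0$ such that, for all $\lambda\in[\lambda_0,\lambda_0+\varepsilon)$ and all real $w\in\operatorname{dom}A$,*
$$(\lambda-A)w\succeq-v\quad\Longrightarrow\quad w\succeq-v.$$
- *(c) There are $C,\varepsilon>0$ such that, for all $f\in E_+$ and $\lambda\in(\lambda_0,\lambda_0+\varepsilon)$,*
$$R(\lambda)f\ge\Big(\frac{\varphi(f)}{\lambda-\lambda_0}-C\|f\|\Big)v.$$

Applying Theorem D to $-A$ at $-\lambda_0$ characterises the $v$-strong AMP.

**Method.** The use of Baire's theorem, and of the resolvent identity across $\lambda_0$, follows [1, 2]. There, a linear resolvent expansion is stopped after finitely many steps by (Dom). We use instead a nonlinear iteration which takes a positive part at each step and converges geometrically. Multiple eigenvalues are handled through quotients by invariant ideals, a standard device in Perron–Frobenius theory [9, Chapter V]. The implication (b)⇒(c) in Theorem A adapts the known sufficiency arguments of [7, 11].

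## 2. Preliminaries

We assume $\lambda_0=0$ and put $M(t)=tR(t)$. Then MP says that $M(t)f\ge0$ for small $t>0$, and AMP says the same for small $t<0$. Replacing $A$ by $-A$ replaces $M(t)$ by $M(-t)$ and exchanges the two principles. The resolvent identity gives
$$(t+s)M(t)M(-s)=tM(-s)+sM(t).\tag{1}$$

Put $Z=\ker A\cap E_{\mathbb R}$ and $Z_+=Z\cap E_+$. For $z\in Z_+$ we have $M(t)z=z$. We denote the closure of $E_z$ in $E$ by $J_z$. It is a closed ideal, and $(E_z)_+$ is dense in $(J_z)_+$.

If $0$ is a simple pole, put $B(\nu)=R(\nu)(I-P)=R(\nu)-P/\nu$ for $\nu\in\rho(A)$, and $B(0)=B$. This family is holomorphic and satisfies the resolvent identity. Moreover,
$$B(\nu)P=0,\qquad(\nu-A)B(\nu)=I-P,\qquad B(\nu)(\nu-A)w=w-Pw\quad(w\in\operatorname{dom}A).$$
In particular $\operatorname{dom}A=PE+BE$. For small $|t|$,
$$M(t)-P=tB(t)=t\sum_{k\ge0}(-t)^kB^{k+1}.\tag{2}$$
If $t>0$ is small and $D=M(t)-P$, then $\|D\|<1$, and expansion about $t$ gives
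$$B(s)=\frac1t\sum_{k\ge0}\Big(1-\frac st\Big)^kD^{k+1}\qquad(0\le s\le t).\tag{3}$$

The first lemma does not require a pole.

**Lemma 1.** *Assume MP and let $v\in Z_+$. There are $\varepsilon,\delta>0$ and $0\le f_0\le v/2$ such that, for all $t\in(0,\varepsilon]$,*
$$M(t)h\ge0\qquad\text{for all }h\in(J_v)_+\text{ with }\|h-f_0\|\le\delta,\tag{4}$$
$$M(t)g\ge-\delta^{-1}\|g\|\,v\qquad\text{for all }g\in(J_v)_+.\tag{5}$$

*Proof.* For large $n$ let
$$C_n=\{h\in(J_v)_+: M(t)h\ge0\text{ for }0<t\le1/n\}.$$
These closed cones cover the complete metric space $(J_v)_+$. By Baire's theorem, some $C_n$ has nonempty interior relative to $(J_v)_+$. By density this interior contains a vector $f_0\in(E_v)_+$. Since $C_n$ is a cone, we may rescale so that $f_0\le v/2$. This gives (4).

By MP for $v-f_0$, we may decrease $\varepsilon$ so that $M(t)f_0\le v$ for $t\in(0,\varepsilon]$. If $g\in(J_v)_+$ and $\|g\|=\delta$, then (4) gives $M(t)g\ge-M(t)f_0\ge-v$. Now (5) follows by homogeneity. ∎

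## 3. Proofs of Theorem A and Corollary B

In this section $0$ is a pole, and $r>0$ is such that $\{t\in\mathbb C:0<|t|<r\}\subseteq\rho(A)$. For $z\in Z_+$, let $q_z:E\to E/J_z$ be the quotient map, which is a lattice homomorphism. Put $p_z(g)=\|q_zg\|$. Then $p_z$ is a seminorm, $|g|\le|h|$ implies $p_z(g)\le p_z(h)$, and $p_0$ is the norm of $E$.

### 3.1 Structure of the pole

**Lemma 2.** *Assume MP and AMP.*

1. *For $z\in Z_+$, the ideal $J_z$ is invariant under $R(t)$ for $0<|t|<r$, and hence under $P$.*
2. *The pole is simple and $P\ge0$.*
3. *$Z$ is a sublattice of $E_{\mathbb R}$.*
4. *If $v,w\in Z_+$, $c\ge 0$ and $p_z(w)\le c\,p_z(v)$ for all $z\in Z_+$, then $w\le cv$.*

*Proof.* 1. Let $g$ be real with $|g|\le cz$. Applying MP to $cz\pm g$ gives
$$|M(t)g|\le cz\quad\text{for all small }t>0.\tag{6}$$
Thus the holomorphic function $t\mapsto q_zR(t)g$ vanishes on an interval, and hence on the whole punctured disc. The claim follows by linearity and density.

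2. Let $m$ be the order of the pole. Then
$$M(t)=\sum_{j=0}^{m-1}t^{-j}Q_j+O(t),\qquad Q_j=A^jP,$$
where the $Q_j$ are real, $Q_{m-1}\ne0$ and $AQ_{m-1}=0$. Suppose $m\ge2$. For $f\in E_+$ put $z=Q_{m-1}f$ and $y=Q_{m-2}f$. Then $Q_1y=z$ and
$$t^{m-1}M(t)f=z+ty+O(t^2).\tag{7}$$
MP gives $z\in Z_+$. If $m$ is even, AMP gives $z\le0$, so $z=0$.

If $m$ is odd, (7) is positive for small $t$ of either sign. Apply $q_z$, divide by $|t|$, and let $t\to0$ from both sides. This gives $\pm q_zy\ge0$, so $y\in J_z$. By (6), $M(t)g$ stays bounded as $t\downarrow0$ for every $g\in E_z$. Hence $Q_1$ vanishes on $E_z$, and therefore on $J_z$. Again $z=Q_1y=0$.

In both cases $Q_{m-1}=0$, a contradiction. So $m=1$, and $Pf=\lim_{t\downarrow0}M(t)f\ge0$ for $f\ge0$.

3. Suppose $f\ge0$ and $Pf=0$. Then $R(t)f\to Bf$ as $t\to0$. MP gives $Bf\ge0$ and AMP gives $Bf\le0$. Hence $f=-ABf=0$.

For $x\in Z$, the vector $P|x|-|x|$ is positive and is annihilated by $P$. So it vanishes, and $|x|\in Z$.

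4. Let $c'>c$ and $z=(c'v-w)^+$. This vector lies in $Z_+$ by part 3. Since $c'v\le w+z$,
$$c'p_z(v)\le p_z(w)\le c\,p_z(v).$$
Thus $p_z(v)=p_z(w)=0$. Consequently $w\in J_z$, and so $y:=(w-c'v)^+\in J_z$. But $y$ is disjoint from $z$, and hence from all of $J_z$. Therefore $y=0$. Now let $c'\downarrow c$. ∎

### 3.2 Theorem A: (a) implies (b)

By Lemma 2, only the estimate for $B$ remains to be proved. Fix $f\in E_+$ and put $v=Pf\in Z_+$. For $g\in E_{\mathbb R}$ define
$$[g]=\inf\{c\ge0:\ p_z(g)\le c\,p_z(v)\text{ for all }z\in Z_+\}\in[0,\infty].$$
If $|g|\le|h|$, then $[g]\le[h]$. Also $[g]\le\|g\|_v$ for real $g\in E_v$.

Suppose $[g]<\infty$. If $X$ is a bounded real operator leaving every $J_z$ invariant, then
$$[Xg]\le\|X\|\,[g].\tag{8}$$
Furthermore,
$$g\in J_v,\qquad\|g\|\le\|v\|\,[g],\qquad|Pg|\le P|g|\le\|P\|\,[g]\,v.\tag{9}$$
The first two statements follow by taking $z=v$ and $z=0$. The last follows from (8) and Lemma 2(4), applied to $w=P|g|$.

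By (9) and Lemma 1 for $A$ and $-A$, there is $\kappa\ge0$ such that, for all sufficiently small $t>0$, the operators $S=M(t)$ and $T=M(-t)$ satisfy
$$Sg\ge-\kappa[g]v,\qquad Tg\ge-\kappa[g]v\qquad(g\ge0,\ [g]<\infty).\tag{10}$$
Fix such a $t<r$, so small that also
$$Sf\ge0,\qquad Tf\ge0,\qquad\|S-P\|\le\tfrac14,\qquad\|T-P\|\le\tfrac14.$$
If both principles are uniform, we can take $\kappa=0$ and choose $t$ independently of $f$.

We have $SP=PT=P$, and (1) gives
$$S+T=2ST.\tag{11}$$

**Step 1: $[Tf]\le4$.** By (11),
$$0\le Tf\le2STf=2v+2(S-P)Tf.$$
Hence $p_z(Tf)\le2p_z(v)+\frac12p_z(Tf)$ for every $z\in Z_+$. This proves the claim.

**Step 2: if $g\ge0$ and $[g]<\infty$, then $|Sg|\le K[g]v$, where $K=4\|P\|+3\kappa$.** Define
$$g_0=g,\qquad g_{k+1}=2\big((T-P)g_k\big)^+,\qquad h_k=2\big((T-P)g_k\big)^-.$$
By (8), both $[g_{k+1}]$ and $[h_k]$ are at most $\frac12[g_k]$. So $[g_k]\le2^{-k}[g]$, and $g_k\to0$ in $E$ by (9). Using (11), and then (9) and (10), we obtain
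$$\begin{aligned}
Sg_k&=2Pg_k+2S(T-P)g_k-Tg_k\\
&=Sg_{k+1}+2Pg_k-Sh_k-Tg_k\\
&\le Sg_{k+1}+\big(2\|P\|+\tfrac32\kappa\big)\,2^{-k}[g]\,v.
\end{aligned}$$
Summing gives $Sg\le Sg_n+K[g]v$ for every $n$. Since $E_+$ is closed, $Sg\le K[g]v$. The lower bound follows from (10).

**Step 3: the estimate for $Bf$.** Steps 1 and 2 give
$$0\le Sf\le2S(Tf)\le8Kv.$$
Put $D=S-P$. Since $8K\ge1$, we have $\|Df\|_v\le8K$.

For real $g$ with $[g]<\infty$, apply Step 2 to $g^+$ and $g^-$ and use (9). This gives $\|Dg\|_v\le3K[g]$.

By (3) with $s=0$,
$$tBf=Df+D(I-D)^{-1}Df.$$
The operator $(I-D)^{-1}=\sum_kD^k$ leaves every $J_z$ invariant and has norm at most $4/3$. By (8), $[(I-D)^{-1}Df]\le\frac43\cdot8K$. Therefore
$$|Bf|\le\frac{8K+32K^2}{t}\,Pf.$$
In the uniform case, $K$ and $t$ do not depend on $f$. ∎

### 3.3 Theorem A: the remaining implications

**(b)⇒(c).** Let $f\in E_+$ and $v=Pf$. If $g\in(E_v)_+$, then $Pg\in E_v$, so $Bg\in E_v$ by (b). By the closed graph theorem, $B$ is bounded on $E_v$. Since $Bf\in E_v$, formula (2) gives
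$$\|M(t)f-Pf\|_v\le2|t|\,\|Bf\|_v$$
for small real $t\neq 0$. This is (c).

If $c$ in (b) is independent of $f$, then $|Bg|\le cP|g|$ for all real $g$. So $\|Bf\|_v\le c$, and $B$ has norm at most $c$ on the real part of $E_v$. The constants in (c) are then independent of $f$.

**(c)⇒(a).** The estimate forces $Pf\ge0$. It then gives $M(t)f\ge(1-c|t|)Pf\ge0$ for $0<|t|<\min(\varepsilon,1/c)$. This covers the uniform case too. ∎

### 3.4 Proof of Corollary B

Under (S$_u$) the pole is simple. Otherwise $v$ would lie in the range of $A$, which would give $\varphi(v)=0$. Since $\varphi\circ M(t)=\varphi$, it follows that $Pf=\varphi(f)v$.

As $\varphi$ is strictly positive, condition (b) of Theorem A now says $BE\subseteq E_v$. This is equivalent to $\operatorname{dom}A\subseteq E_v$. Hence (ii)⇔(iii′). Condition (c) of Theorem A then gives $M(t)f\ge\frac12\varphi(f)v$ for $f\ge0$ and small $|t|$, and so (i) follows. The implication (i)⇒(ii) is the result of [6] quoted in Section 1.2.

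For part 2, let $\mathcal K$ be the vector space of operators $X$ for which there is $c$ with $|Xf|\le c\,\varphi(|f|)v$ for all $f\in E$. It contains $P$. If $X_1,X_2\in\mathcal K$ and $Y$ is bounded, then $X_1YX_2\in\mathcal K$, because
$$\varphi(|YX_2f|)\le\|\varphi\|\,\|Y\|\,\|X_2f\|\le c'\varphi(|f|).$$
By Theorem A, the two uniform principles hold if and only if $B\in\mathcal K$. For $\alpha,\beta\in\rho(A)\cup\{0\}$, the resolvent identity gives
$$B(\alpha)=B(\beta)+(\beta-\alpha)B(\beta)^2+(\beta-\alpha)^2B(\beta)B(\alpha)B(\beta).$$
So if one $B(\beta)$ lies in $\mathcal K$, then all do. Since $R(\nu)=B(\nu)+P/\nu$, the claim follows. ∎

## 4. Proofs of Theorems C and D

In this section $v\in Z_+$ is quasi-interior, so $J_v=E$. For $y\in E_{\mathbb R}$ put
$$\beta(y)=\inf\{c\ge0:y\le cv\}\in[0,\infty].$$
This functional is sublinear, and $\beta(y)=\|y^+\|_v$ whenever it is finite. We first show that a strong principle yields an inequality of Doeblin–Fortet type. No pole is needed.

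**Lemma 3.** *Assume the $v$-strong MP. There are arbitrarily small $t>0$ for which there exist $\theta\in[0,1)$ and $C>0$ such that*
$$\beta(M(t)y)\le\theta\beta(y)+C\|y\|\qquad\text{whenever }\beta(y)<\infty.\tag{12}$$

*Proof.* Take $\varepsilon,\delta,f_0$ from Lemma 1, decreasing $\delta$ so that $\delta<\|v\|/2$. Let $(t_k)_{k\ge1}$ be any null sequence in $(0,\varepsilon]$. We claim that there are $k,n\ge1$ such that
$$0\le g\le v,\quad\|g\|\le2^{-k-n}\delta\quad\Longrightarrow\quad M(t_k)g\le(1-1/n)v.\tag{13}$$

Suppose not, and choose a counterexample $g_{k,n}$ for each pair $(k,n)$. Put
$$G=\sum_{k,n\ge1}g_{k,n},\qquad H=v\wedge(f_0+G).$$
Then $\|G\|\le\delta$, $f_0\le H\le f_0+G$, and $g_{k,n}\le H$. Thus $H-g_{k,n}\ge0$ and $|H-g_{k,n}-f_0|\le G$. By (4),
$$M(t_k)g_{k,n}\le M(t_k)H\qquad\text{for all }k,n.$$
Moreover $H\ne v$, since otherwise $G\ge v-f_0\ge v/2$, contrary to the choice of $\delta$. The strong MP for $v-H$ therefore gives $k,n$ with $M(t_k)(v-H)\ge v/n$. For this pair,
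$$M(t_k)g_{k,n}\le M(t_k)H\le(1-1/n)v,$$
a contradiction. This proves the claim.

Fix $k,n$ as in (13), and put $t=t_k$ and $\theta=1-1/n$. For every $0\le g\le v$, estimate (5) gives
$$M(t)g=v-M(t)(v-g)\le(1+\delta^{-1}\|v\|)v.$$
Use this bound when $\|g\|>2^{-k-n}\delta$, and use (13) otherwise. We obtain a constant $C_1$ with $M(t)g\le(\theta+C_1\|g\|)v$ for all $0\le g\le v$. By homogeneity,
$$M(t)g\le(\theta\|g\|_v+C_1\|g\|)v\qquad(g\in(E_v)_+).$$
Applying this to $y^+$ and (5) to $y^-$ gives (12). ∎

### Proof of Theorem C

Replacing $A$ by $-A$ if necessary, we may assume that MP is $v$-strong. Take $t,\theta,C$ from Lemma 3. By Lemma 1 for $-A$, we can choose $s>0$ so small that $\theta':=(1+s/t)\theta<1$ and
$$M(-s)g\ge-C_2\|g\|v\qquad(g\in E_+)\tag{14}$$
for some constant $C_2$.

Let $g\in(E_v)_+$ and $y=M(-s)g$. Applying (14) to $\|g\|_vv-g$ shows that $\beta(y)<\infty$. By (1),
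$$y=(1+s/t)\,M(t)y+(s/t)\,M(t)(-g).$$
We have $\beta(-g)=0$ and $\|y\|\le\|M(-s)\|\,\|g\|$. Hence (12) gives
$$\beta(y)\le\theta'\beta(y)+C_3\|g\|,$$
with $C_3$ independent of $g$. Since $\beta(y)$ is finite, $\beta(y)\le C_3\|g\|/(1-\theta')$. Together with (14), this gives a constant $C_4$ such that
$$|M(-s)g|\le C_4\|g\|\,v\qquad(g\in(E_v)_+).$$
The inequality extends to all $g\in E_+$ by density. Hence $\operatorname{dom}A=M(-s)E\subseteq E_v$. ∎

### Proof of Theorem D

As in Section 3.4, the pole is simple and $Pf=\varphi(f)v$. Consider the following auxiliary condition.

**(∗)** There are arbitrarily small $t>0$ for which $D=M(t)-P$ satisfies, for some $\theta\in[0,1)$ and $C>0$,
$$\beta(Dy)\le\theta\beta(y)+C\|y\|\qquad\text{whenever }\beta(y)<\infty.$$

**(a)⇒(∗).** This follows from Lemma 3 and $|Py|\le\|\varphi\|\,\|y\|\,v$.

**(b)⇒(∗).** Let $f\ge0$ and let $s\ge0$ be small. Then $(s-A)B(s)f=f-Pf\succeq-v$, so $B(s)f\succeq-v$.

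Take $s=0$ and $f=\|g\|_vv\pm g$ with $g\in E_v$ real. Since $Bv=0$, we see that $Bg\in E_v$. By the closed graph theorem, $B$ is bounded on $E_v$. By (2), for all small $t>0$ the operator $D=tB(t)$ acts on $E_v$ with norm at most $1/2$. Fix such a $t$.

The closed sets $\{f\in E_+:Df\ge-nv\}$, $n\in\mathbb N$, cover $E_+$. By Baire's theorem and density, one of them contains a relative neighbourhood of some $f_0\in(E_v)_+$. So $Dg\ge-nv-Df_0$ for all $g\ge0$ of sufficiently small norm. Since $Df_0\in E_v$, there is $C$ with $Dg\ge-C\|g\|v$ for all $g\ge0$. Consequently, if $\beta(y)<\infty$,
$$Dy=Dy^+-Dy^-\le\big(\tfrac12\beta(y)+C\|y\|\big)v.$$

**(∗)⇒(c).** Choose $t$ in (∗) so small that (3) holds and $\|D\|\le1/2$. For $f\ge0$ put $a_k=\beta(-D^kf)$. Then
$$a_0=0,\qquad a_{k+1}\le\theta a_k+C2^{-k}\|f\|.$$
Hence $\sum_ka_k\le2C\|f\|/(1-\theta)$. By (3),
$$B(s)f\ge-\frac{2C}{t(1-\theta)}\,\|f\|\,v\qquad(0\le s\le t).$$
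Since $R(s)f=s^{-1}\varphi(f)v+B(s)f$, this is (c).

**(c)⇒(a).** This follows from the strict positivity of $\varphi$.

**(c)⇒(b).** Condition (c) says that $B(s)f\ge-C\|f\|v$ for $f\ge0$ and $0<s<\varepsilon$. By continuity this also holds for $s=0$. If $(s-A)w=g\ge-cv$, then
$$w=\varphi(w)v+B(s)(g+cv)\succeq-v.\qquad∎$$

## 5. Applications

We use the following result of Daners and Glück [6, Corollary 2.4]. Suppose $\operatorname{dom}A\subseteq E_v$ for some $v\in E_+$, and let $\nu\in\rho(A)$. Then $R(\nu)^2$ is compact if $E$ has order continuous norm, and $R(\nu)$ is compact if $E$ is reflexive. In either case all spectral values are poles. In particular, on $L^p$ with $1\le p<\infty$, the hypotheses of Theorem C force $\lambda_0$ to be a pole.

**Corollary E.** *Let $E$ be reflexive, and let $\lambda_0$ be a pole with finite-dimensional eigenspace. If MP and AMP hold at $\lambda_0$, then $A$ has compact resolvent.*

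*Proof.* By Theorem A the eigenspace equals $PE$, and it is spanned by finitely many positive vectors. Let $v$ be their sum. Theorem A(b) gives $\operatorname{dom}A=PE+BE\subseteq E_v$, and the result just quoted applies. ∎

Thus a self-adjoint generator of a positive semigroup on $L^2$ with nonempty essential spectrum never satisfies AMP at a discrete top eigenvalue. This covers $\Delta-V$ with an isolated ground state and nonempty essential spectrum. The theorem of [1] does not apply to such operators, since (Dom) itself forces discrete spectrum [6].

In the applications in [1], ultracontractivity is a hypothesis used to verify (Dom). It now becomes a consequence of AMP.

**Corollary F.** *Let $(e^{tA})$ be a symmetric Markov semigroup on a probability space, with $e^{tA}\mathbf 1=\mathbf 1$. Assume $\|e^{tA}-P\|_{2\to2}\le e^{-\gamma t}$ for some $\gamma>0$, where $Pf=(\int f)\mathbf 1$. Let $1<p<\infty$.*

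1. *AMP holds at $0$ in $L^p$ if and only if the domain of the $L^p$-generator lies in $L^\infty$.*
2. *If AMP holds in $L^p$, then $\|e^{tA}\|_{1\to\infty}=O(t^{-p})$ as $t\downarrow0$.*
3. *If $\|e^{tA}\|_{1\to\infty}=O(t^{-\alpha})$ as $t\downarrow0$ for some $0<\alpha<p$, then AMP holds in $L^p$.*

*In particular, AMP holds in some $L^p$ with $1<p<\infty$ if and only if the domain of the Dirichlet form embeds into $L^q$ for some $q>2$.*

*Proof.* By interpolation, $e^{tA}\to P$ exponentially in the operator norm of $L^p$. So $0$ is a pole and (S$_{\mathbf 1}$) holds. MP holds by positivity, and part 1 follows from Corollary B.

For part 2, recall that the semigroup is analytic on $L^p$ [8, Section 1.4]. Part 1 and the closed graph theorem therefore give $\|e^{tA}\|_{p\to\infty}\le C/t$ for $0<t\le1$. We now use Coulhon's extrapolation argument [5]. For $f\in L^\infty$ put
$$L=\sup_{0<t\le1}t^p\|e^{tA}f\|_\infty<\infty.$$
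Then, for $0<t\le 1$,
$$\|e^{tA}f\|_\infty\le\frac{2C}{t}\|e^{tA/2}f\|_p\le\frac{2C}{t}\,\|f\|_1^{1/p}\big(L(2/t)^p\big)^{1-1/p}.$$
Hence $L\le2^pC\|f\|_1^{1/p}L^{1-1/p}$, that is, $L\le(2^pC)^p\|f\|_1$. Part 2 follows by density.

For part 3, interpolation gives $\|e^{tA}\|_{p\to\infty}=O(t^{-\alpha/p})$. This is integrable at $0$, so $R(1)L^p\subseteq L^\infty$.

The last statement follows from Varopoulos's theorem [8, Section 2.4]. For $\alpha>1$, it says that $\|e^{tA}\|_{1\to\infty}=O(t^{-\alpha})$ as $t\downarrow0$ if and only if the form domain embeds into $L^{2\alpha/(\alpha-1)}$. ∎

**Example.** Consider the Neumann Laplacian on
$$\Omega=\{(x,y):0<x<1,\ |y|<e^{-1/x}\}.$$
This bounded domain has continuous boundary, so $H^1(\Omega)$ embeds compactly into $L^2(\Omega)$ and there is a spectral gap. For $q>2$ and $1/q<a<1/2$, the function $e^{a/x}$ lies in $H^1(\Omega)$ but not in $L^q(\Omega)$. Hence AMP fails in every $L^p(\Omega)$, $1<p<\infty$. On smooth bounded planar domains it holds for all these $p$ [1, Theorem 5.1].

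## 6. Sharpness

**The pole hypothesis in Corollary B and the word "strong" in Theorem C cannot be deleted.** Let $A=\partial_x+\sqrt2\,\partial_y$ be the generator of the irrational translation group on $L^2(\mathbb T^2)$. Both $A$ and $-A$ generate positive contraction semigroups, so the uniform MP and AMP hold at $0$. Condition (S$_{\mathbf 1}$) holds as well. But the spectrum is $i\mathbb R$, so the resolvent is not compact. By the result quoted in Section 5, $\operatorname{dom}A\not\subseteq L^\infty$.

**In Theorem A, the ideals $E_{Pf}$ cannot be replaced by the ideal generated by the eigenspace.** On $\mathbb C^4$ let $e=(1,-1,0,0)$ and $e'=(0,0,1,-1)$. Define $A$ to vanish on $(1,1,0,0)$ and $(0,0,1,1)$, with $Ae=-e'$ and $Ae'=-e$. Then $0$ is a simple pole, $P\ge0$, and $\ker A$ generates $\mathbb C^4$ as an ideal. However, for $f=(2,0,0,0)$ we have $Pf=(1,1,0,0)$ and $Bf=e'\notin E_{Pf}$. So the two principles do not both hold.

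**The endpoint $\lambda=\lambda_0$ in Theorem D(b) is needed.** Let $Aw=w''-xw'$ on $L^2$ of the standard Gaussian measure, with $\lambda_0=0$ and $v=\mathbf 1$. The implication in (b) holds for every $\lambda>0$, because $R(\lambda)\ge0$. It fails for $\lambda=0$: the function $w=-\log(1+x^2)$ is unbounded below, although $Aw$ is bounded.
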